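\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\capa}{\operatorname{cap}}

\title{Multicanonical Simulations with Run-Time Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a multicanonical procedure whose cost and error are proved from the first update onwards. The only dynamical input is an upper bound on a tunneling time $\mathcal T$ of the chain with the exact weights. No equilibration is assumed for any other weights. For $K$ energy bins, a new recursion finds working weights in $K\mathcal T$ updates, up to logarithms. A production run then gives the density of states to relative error $\varepsilon$ in $O(\mathcal T\varepsilon^{-2}\ln(K/\delta))$ updates, with confidence $1-\delta$. A lower bound for all local algorithms shows that the procedure is optimal up to a constant at high accuracy. For the $2d$ Ising model with single spin flips we prove that $\mathcal T$ is polynomial in the volume. The entire simulation of that model therefore runs in polynomial time, at all temperatures.
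\end{abstract}

\section{Introduction}

A multicanonical (MUCA) simulation~\cite{BeNe} weights a configuration of energy $E$ by $1/n(E)$, where $n(E)$ is the density of states. One run then yields the thermodynamics over a whole range of temperatures. Since $n(E)$ is the quantity to be calculated, the weights must first be learned. Berg's step-by-step account~\cite{Berg} does this for Potts models with a version of the recursion of~\cite{Be96}. Its derivation assumes equilibrium at each iteration and gives no bound on the run time. The article leaves the efficiency of recursions open and points out that a benchmark is missing.

Convergence has since been proved for the Wang--Landau recursion~\cite{WaLa} and its relatives~\cite{SAMC,Fort,SHUS}, and their asymptotic variance has been optimized~\cite{Tan}. Rates are known for special models~\cite{Fort,LeMi}. Recent accelerations by irreversible moves are supported numerically~\cite{lift}. Finite-time guarantees exist when Gibbs samples are supplied at every temperature~\cite{HaKo}, or when weights are refined along a cooling schedule on which every chain mixes rapidly~\cite{JSV}. We know of no general finite-time result that assumes only that the \emph{ideal} MUCA chain is fast. The difficulty is that a chain with provisional weights, or one confined to an energy window, can be much slower than the ideal chain.

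Theorems~\ref{t1} and~\ref{t2} give such a result, and Theorem~\ref{t3} gives a lower bound. We use regenerative tours, as is done for simulated tempering~\cite{regen}, and a moving-average update of the kind used in~\cite{SAMC,SHUS}. Our benchmark is an electrical resistance. It is related to the weak action that He et al.~\cite{He} introduced for annealing along a prescribed path. The new point is that a recursion can avoid underweighting any bin, whatever the dynamics. The resistances of the ideal chain then control the whole run.

Theorem~\ref{t4} removes the remaining hypothesis for the $2d$ Ising model, the first example of~\cite{Berg}. A power law for its MUCA tunneling time has been observed numerically~\cite{Dayal}, but to our knowledge not proved. Polynomial mixing is known at the critical point~\cite{LuSl} and, with plus boundary conditions, at low temperature~\cite{GaGh}. A MUCA walk needs estimates that are uniform in the temperature. The density of states of this model can be computed by other means~\cite{Beale}, so Theorem~\ref{t4} is a statement about the method.

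Section~\ref{start} sets up the model and the benchmark. Section~\ref{muca} describes the simulation and states the results, and conclusions follow in section~\ref{concl}. The proofs are in the appendices. No simulations are reported.

\section{Getting Started}\label{start}

\subsection{The Potts model and its energy bins}

Let $\Omega$ be a finite set of configurations and $Q$ a symmetric stochastic matrix of proposals. We divide $\Omega$ into nonempty bins $\Omega_0,\dots,\Omega_K$, such that $Q$ connects only equal or adjacent bins. For $a\ge1$ let $n_a=|\Omega_a|$, and let $\nu_a$ be the uniform distribution on $\Omega_a$. By convention $n_0=|\Omega|$.

Our main example is the $q$-state Potts model on a periodic $d$-dimensional lattice of $N=L^d$ sites, with $L$ large. A proposal gives a random site one of its other $q-1$ states. Let $u$ be the number of links whose ends disagree. In the normalization of~\cite{Berg},
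\[
E=2(u-\bar u),\qquad \bar u=dN(1-1/q),\qquad Z(\beta)=\sum_E n(E)\,e^{-\beta E}.
\]
Put $K=\lceil \bar u/2d\rceil+1$. For $a\ge1$ let $\Omega_a=\{\lceil u/2d\rceil=K-a\}$, and let $\Omega_0$ be the rest. A move changes $u$ by at most $2d$, so the adjacency condition holds. The bin $\Omega_K$ consists of the $q$ groundstates. On $\Omega_0$ we have $E>0$, and $|\Omega_0|/|\Omega|\to1/2$ by the central limit theorem for finitely dependent variables.

\subsection{The benchmark}

Weights are numbers $w_a\ge0$, with $w_0=1/|\Omega|$ always. We write $w(x)=w_a$ for $x\in\Omega_a$. A Metropolis update accepts the proposal $x\to y$ with probability $\min(1,w(y)/w(x))$. The \emph{ideal weights} are $w^*_a=1/n_a$. Define
\[
c_w(x,y)=Q(x,y)\min(w(x),w(y)),\qquad
D_w(\phi)=\sum_{\{x,y\}}c_w(x,y)\,(\phi(x)-\phi(y))^2 .
\]
The resistance of a measure $\rho\ge0$ on $\Omega\setminus\Omega_0$ is
\begin{equation}\label{res}
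R_w(\rho)=\sup_\phi\,[\,2\rho(\phi)-D_w(\phi)\,]=\sup_\phi\frac{\rho(\phi)^2}{D_w(\phi)},
\end{equation}
where $\phi$ vanishes on $\Omega_0$. Raising weights can only lower resistances. A subscript $*$ refers to $w^*$.

Start the ideal chain from $\nu_a$. Then $R_*(\nu_a)$ is the mean number of updates that it spends in bin $a$ before reaching $\Omega_0$ (see the proof of Lemma~\ref{tour}). We allow a fraction $\eta$ of each bin to be ignored and set
\begin{equation}\label{bench}
\bar R(\eta)=\max_{a\ge1}\ \min\{R_*(f\nu_a):\ 0\le f\le1,\ \nu_a(f)\ge1-\eta\}.
\end{equation}
Rare traps, which may make the spectral gap arbitrarily small, are thereby discarded. The benchmark is $\mathcal T=KR$, where $R\ge1$ is an upper bound on $\bar R(\eta)$.

This is a tunneling time in the following sense. The long-run number of updates per round trip $\Omega_0\to\Omega_K\to\Omega_0$ is~\cite{BdH}
\begin{equation}\label{tau}
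\tau(w)=\frac{\sum_xw(x)}{\capa_w},\qquad
\capa_w=\min\{D_w(h):\ h=0\text{ on }\Omega_0,\ h=1\text{ on }\Omega_K\}.
\end{equation}
For the Potts model the symmetry between the groundstates gives $R_*(\nu_K)=1/\capa_*$, so $\tau(w^*)=(K+|\Omega_0|/|\Omega|)R_*(\nu_K)$. Thus $K\bar R(0)$ is essentially the ideal tunneling time, with the groundstates replaced by the hardest bin.

\section{Multicanonical Simulations}\label{muca}

As in~\cite{Berg}, the simulation has two steps:
\begin{enumerate}
\item A recursion finds working weights.
\item A production run with frozen weights is re-weighted to the canonical ensemble.
\end{enumerate}

Both steps are built from \emph{tours}. Draw a configuration uniformly from $\Omega$. If it is not in $\Omega_0$, the tour is empty. Otherwise perform Metropolis updates until one of them ends in $\Omega_0$. Every update that ends in a bin $a\ge1$, accepted or not, adds one to the histogram entry $H_a$.

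We count draws and updates as one \emph{step} each. Draws make up a fraction $O(1/K)$ of the budgets in Theorems~\ref{t1} and~\ref{t2}. For the Potts model, charging $N$ operations per draw therefore changes only the constants.

\subsection{The recursion}

Given $R$ and $0<\delta<1$, put
\begin{equation}\label{par}
b=\ln(2048KR^3/\delta),\qquad t=\lceil768Rb\rceil,\qquad \gamma=\frac1{12Kb}.
\end{equation}
At any time the bins $1,\dots,k$ are \emph{open} and have weights $w_a=1/g_a$. The higher bins have weight zero. Start with $k=1$ and $g_1=|\Omega|/8R$, and repeat the following \emph{round}.
\begin{enumerate}
\item[(a)] Reset the histogram and run $t$ tours with fixed weights. If $\sum_aH_a$ reaches $2Kt$, stop at once; the round is then \emph{cut}. Otherwise it is \emph{complete}.
\item[(b)] If the round is complete and $k=K$, return the weights just used. If it is complete and $k<K$, open bin $k+1$ with $g_{k+1}=g_k/8R$.
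\item[(c)] For every bin that was open during (a), replace
\begin{equation}\label{rec}
g_a\ \longrightarrow\ g_a\,[\,1+\gamma\,(H_a/t-1)\,].
\end{equation}
\end{enumerate}

\begin{theorem}\label{t1}
Let $R\ge\max(1,\bar R(1/2))$. With probability at least $1-\delta$ the recursion stops within $O(K^2Rb^3)$ steps and returns weights with
\begin{equation}\label{work}
w_an_a\ge\tfrac14\quad(1\le a\le K),\qquad \sum_{a=1}^Kw_an_a\le8K .
\end{equation}
\end{theorem}

By (\ref{tau}), such weights satisfy $\tau(w)\le32\,\tau(w^*)$.

Binning is not essential. For an arbitrary partition, for instance into single energy levels, open all bins from the start with $g_a=1$ and use $b=\ln(2048K\ln(4|\Omega|)/\delta)$. Then (\ref{work}) holds with the same probability after $O(K^2Rb^2\ln|\Omega|)$ steps. Both statements are proved in appendix~\ref{A}.

\subsection{The production run}

Let $A$ be a subset of a bin $a\ge1$, such as a whole bin or one energy level. A \emph{batch} consists of $t'=\lceil256R/\varepsilon^2\rceil$ tours and is stopped if its total count reaches $128Kt'$. It estimates $|A|$ by $H_A/(t'w_a)$, where $H_A$ counts the updates that end in $A$. To treat $M$ sets at once, take for each set the median over $\lceil15\ln(M/\delta)\rceil$ batches.

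\begin{theorem}\label{t2}
Let $0<\varepsilon<1$ and $R\ge\max(1,\bar R(\varepsilon/16))$, and assume (\ref{work}). The production run takes $O(KR\,\varepsilon^{-2}\ln(2M/\delta))$ steps. With probability at least $1-\delta$, each of the $M$ estimates has error at most $\varepsilon n_a$, where $a$ is the bin containing the set.
\end{theorem}

\subsection{Free energy and entropy calculations}

For the Potts model, apply Theorem~\ref{t2} to the energy levels outside $\Omega_0$. For the levels in $\Omega_0$, use the histogram of $O((N+\ln(1/\delta))/\varepsilon^2)$ uniform draws. Its $\ell^1$ error is at most $\varepsilon q^N$ with probability $1-\delta$. Call the resulting estimates $\hat n(E)$.

\begin{corollary}\label{cor}
With probability at least $1-3\delta$, simultaneously for all $\beta\ge0$,
\begin{equation}\label{canon}
\sum_E|\hat n(E)-n(E)|\,e^{-\beta E}\le\varepsilon_\beta Z(\beta),\qquad
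\varepsilon_\beta=(1+2d\,e^{4d\beta})\,\varepsilon .
\end{equation}
\end{corollary}

\begin{proof}
A bin $a\ge1$ contains at most $2d$ levels, on which $E$ varies by less than $4d$. It therefore contributes at most $2d\,\varepsilon e^{4d\beta}\sum_{x\in\Omega_a}e^{-\beta E(x)}$. On $\Omega_0$ we have $e^{-\beta E}\le1$, and $Z(\beta)\ge q^N$ by Jensen's inequality.
\end{proof}

If $\varepsilon_\beta\le1/2$, then $\ln Z$ and the canonical energy distribution (in $\ell^1$) have errors at most $2\varepsilon_\beta$. The energy per site has error at most $4d\varepsilon_\beta$. The entropy per site, $(\beta\langle E\rangle+\ln Z)/N$, has error at most $(4d\beta+2/N)\varepsilon_\beta$.

\subsection{A lower bound}

Call an algorithm \emph{local} if each of its steps either draws a uniform configuration or samples from $Q(x,\cdot)$ for some $x$ obtained earlier. It sees the bin of every configuration it obtains and may compute without limit. This covers the recursions of~\cite{Berg,WaLa}, lifted chains, population methods, and estimators based on counting proposed transitions.

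\begin{theorem}\label{t3}
Let $R\ge48K$ and $\delta\le1/4$, and let $1/\varepsilon\ge4$ be an integer. Suppose that a local algorithm makes at most $m$ steps. Suppose also that, for every system with $\bar R(0)\le R$, it finds $n_1,\dots,n_K$ to relative error $\varepsilon$ with probability $1-\delta$. Then
\[
m\ \ge\ \min\Big\{\frac{KR}{1152\,\varepsilon^2}\ln\frac1{4\delta},\ \ \frac{2^{K/2}}4\Big\}.
\]
\end{theorem}

Take $\delta\le\min(1/K,1/16)$, and $K$ large enough for the first term to be the smaller. Then the production run is optimal up to a constant. If also $\varepsilon^{-2}\ge Kb^2$, and $R$ is polynomial in $K$, the recursion costs no more than the production run. The whole procedure is then optimal up to a constant. Theorems~\ref{t2} and~\ref{t3} are proved in appendix~\ref{B}.

\subsection{The $2d$ Ising model}

\begin{theorem}\label{t4}
Let $d=q=2$. There is an absolute constant $C$ such that, for all large $L$:
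\begin{enumerate}
\item[(i)] The tunneling time between $\Omega_0$ and the groundstates is at most $N^C$, both for the weights $w^*$ and for the unbinned weights $1/n(E)$.
\item[(ii)] $\bar R(\eta)\le(N/\eta)^C$ for $0<\eta\le1/2$.
\item[(iii)] For $0<\varepsilon,\delta\le 1/2$, recursion and production together need at most $(N/\varepsilon)^C\ln^3(2/\delta)$ steps to give $\ln Z(\beta)$ and the canonical energy distribution within $\varepsilon$, simultaneously for all $\beta\ge0$, with probability $1-\delta$.
\end{enumerate}
\end{theorem}

The proof is in appendix~\ref{C}.

\section{Conclusions}\label{concl}

Whenever the ideal MUCA chain is fast in the sense of (\ref{bench}), its weights can be learned fast, and the thermodynamics follows with rigorous error bars. For the $2d$ Ising model this holds unconditionally.

Several limitations remain. The procedure takes the bound $R$ as an input. At constant accuracy, a factor $K$ times logarithms separates Theorem~\ref{t1} from Theorem~\ref{t3}. Our constants are not tuned, the exponent in Theorem~\ref{t4} is not explicit, and we do not claim a shorter CPU time than existing codes. For the $10$-state Potts model Theorems~\ref{t1} and~\ref{t2} apply, but the ideal chain itself is expected to slow down exponentially because of droplet transitions~\cite{NeHa}. A better recursion cannot cure that.

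\appendix

\section{Weight Recursion}\label{A}

The first lemma is the standard moment formula for the excursions of a reversible chain. It replaces the assumption of equilibrium.

\begin{lemma}\label{tour}
Fix the weights. For $f\ge0$ on $\Omega\setminus\Omega_0$, let $F$ be the sum of $f$ over the configurations counted in one tour. Then $\E F\le\sum_xw(x)f(x)$. If $R_w(wf)<\infty$, then equality holds for $f$ and for every smaller nonnegative function, and $\E F^2\le2R_w(wf)$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the set of configurations outside $\Omega_0$ that are joined to $\Omega_0$ by a path with $c_w>0$. Let $P$ be the Metropolis matrix restricted to $\Omega'$, and $G=\sum_{j\ge0}P^j=(1-P)^{-1}$. By detailed balance, the first update of a tour ends at $y\in\Omega'$ with probability
\[
\sum_{x\in\Omega_0}c_w(x,y)=w(y)\Big(1-\sum_{x\in\Omega'}P(y,x)\Big)=[w(1-P)](y).
\]
Multiplying by $G$, the mean number of visits to $y$ is $w(y)$ on $\Omega'$, and it is zero elsewhere. If $R_w(wf)<\infty$, then $wf$ vanishes off $\Omega'$; to see this, take $\phi$ in (\ref{res}) to be a large constant off $\Omega'\cup\Omega_0$. This proves the claims about $\E F$.

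Write $\langle f,f'\rangle=\sum_{\Omega'}wff'$. Ordering the two times in $F^2$ and using the Markov property gives $\E F^2\le2\langle f,Gf\rangle$. For $\phi$ supported on $\Omega'$ we have $D_w(\phi)=\langle\phi,(1-P)\phi\rangle$. Hence the first supremum in (\ref{res}) is attained at $\phi=Gf$, and $R_w(wf)=\langle f,Gf\rangle$.
\end{proof}

For independent copies $F_i$ of a variable $F\ge0$, the bound $e^{-x}\le1-x+x^2/2$ and Chernoff's method give
\begin{equation}\label{tail}
\Pr\Big(\sum_{i=1}^tF_i\le\tfrac12t\,\E F\Big)\le\exp\Big(-\frac{t\,(\E F)^2}{8\,\E F^2}\Big).
\end{equation}

From now on $R\ge\bar R(1/2)$, and $f_a$ is a minimizer in (\ref{bench}) for bin $a$ and $\eta=1/2$. Closing the higher bins may cut off most of an open bin. The next lemma shows that enough of the last open bin stays within reach.

\begin{lemma}\label{front}
Let $1\le k\le K$.
\begin{enumerate}
\item[(i)] $1/4R\le n_k/n_{k-1}\le4R$.
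\item[(ii)] There is a probability measure $\rho_k\le4R\,\nu_k$ whose resistance is at most $4R$ for the ideal weights with all bins above $k$ closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be $0$ on $\Omega_0$ and $1$ on the bins $\ge k$. Testing $R_*(f_k\nu_k)\le R$ with $h$ gives $D_*(h)\ge1/4R$.

(i) Take $h$ to be the indicator of the bins $\ge k$. The sum of $Q(x,y)$ over $x\in\Omega_{k-1}$ and $y\in\Omega_k$ is at most $\min(n_{k-1},n_k)$. So $D_*(h)\le\min(n_{k-1},n_k)/\max(n_{k-1},n_k)$.

(ii) Let $h$ minimize $D_*$ under these constraints. We may take $0\le h\le1$, and $h$ is harmonic on the bins $1,\dots,k-1$. For $y\in\Omega_k$ put
\[
\rho_k(y)=\frac1{D_*(h)}\sum_xc_*(y,x)\,(1-h(x))\le\frac{4R}{n_k}.
\]
For $\phi$ vanishing on $\Omega_0$, summation by parts gives $D_*(h,\phi)=D_*(h)\,\rho_k(\phi)$ for the bilinear form of $D_*$. The choice $\phi=h$ shows that $\rho_k$ has mass one. Only pairs within the bins $\le k$ contribute to $D_*(h,\phi)$. The Cauchy--Schwarz inequality over these pairs bounds the resistance by $1/D_*(h)\le4R$.
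\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put
\[
z_a=g_a/n_a,\qquad T=2Kt,\qquad s=\gamma T/t=1/6b,\qquad J=\lceil24Kb^2\rceil .
\]
We consider the first $J$ rounds. For the analysis, imagine that all $t$ tours of a cut round are finished. Given the past they are independent, and their histogram dominates the recorded one. Call a state of the recursion \emph{safe} if $z_a\le4$ for all open bins. By Lemma~\ref{front}(i), a new bin starts with
\begin{equation}\label{new}
z_k/32R^2\le z_{k+1}\le z_k/2 ,
\end{equation}
where $z_0=1$ covers the first bin.

\emph{Step 1: the state stays safe.} By (\ref{rec}), $z_a$ becomes $z_a'=(1-\gamma)z_a+Y$ with $Y=\gamma z_aH_a/t$. Lemma~\ref{tour} gives $\E H_a\le t/z_a$, so $\E Y\le\gamma$ given the past. In a safe state $0\le Y\le4s$, because $H_a\le T$. Put $\lambda=1/4s=3b/2$. Since $e^x\le1+2x$ on $[0,1]$,
\[
\E\,e^{\lambda z_a'}\le e^{\lambda[z_a+\gamma(2-z_a)]}\le e^{\lambda z_a}+e^{2\lambda}.
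\]
By (\ref{new}), a bin opened from a safe state starts with $z_a\le2$. Stop the process at the first unsafe state or after round $J$, and count $e^{\lambda z_a}$ as zero while bin $a$ is closed. The stopped value has mean at most $(J+1)e^{2\lambda}$. By Markov's inequality, an unsafe state occurs with probability at most $K(J+1)e^{-2\lambda}=K(J+1)e^{-3b}$.

\emph{Step 2: what a complete round shows.} In a safe state $w\ge w^*/4$ on the open bins. Apply Lemma~\ref{tour} to $f=\rho_k/w_k$, which is at most $4Rz_k$. Lemma~\ref{front}(ii) gives $\E F=1$ and $\E F^2\le32R$. By (\ref{tail}), the sum of $F$ over the $t$ tours exceeds $t/2$, except with probability $e^{-t/256R}\le e^{-3b}$. If the round is complete, then $4Rz_kT\ge t/2$, that is $z_k\ge1/16KR$. By (\ref{new}), every bin therefore starts with
\begin{equation}\label{init}
z_a^{\rm init}\ge1/(512KR^3).
\end{equation}

When $k=K$, apply the same argument to $f=z_af_a$ on $\Omega_a$, for each $a$. Here $\E F\ge1/2$ and $\E F^2\le8R$. Except with probability $e^{-3b}$ per bin, a complete round has $z_aH_a\ge t/4$. Hence $\sum_a1/z_a\le4T/t=8K$. Together with safety this is (\ref{work}).

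The exceptional events of steps 1 and 2 have total probability at most
\[
3K(J+1)e^{-3b}\le78K^2b^2e^{-3b}\le\delta .
\]
Assume that none of them occurs.

\emph{Step 3: termination.} Let $\Psi=\sum_a\ln(z_a/z_a^{\rm init})$, summed over the open bins. Safety and (\ref{init}) give $\Psi\le K\ln(2048KR^3)\le Kb$. A round multiplies $e^\Psi$ by
\[
\prod_a\Big(1-\gamma+\frac{sH_a}T\Big)\ge(1-K\gamma)\Big(1+\frac sT\sum_aH_a\Big),\qquad K\gamma=\frac s2 .
\]
As $s\le1/6$, this is at least $(1-s/2)(1+s)\ge e^{s/3}$ for a cut round, and at least $e^{-s}$ for a complete one. Suppose the recursion has not stopped after $J$ rounds. Then fewer than $K$ rounds were complete, so
\[
\Psi\ge(J-K)s/3-Ks\ge\tfrac43K(b-s)>Kb ,
\]
a contradiction. Each round costs $O(Kt)$ steps, which gives the stated total.
\end{proof}

For an arbitrary partition with all bins open, $z_a^{\rm init}=1/n_a\in[1/|\Omega|,1]$. So Lemma~\ref{front}, the only place where adjacency was used, is not needed. Now $\Psi\le K\ln(4|\Omega|)$, and the same proof works with $J=\lceil24Kb\ln(4|\Omega|)\rceil$ and the modified $b$.

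\section{Production Run and Lower Bound}\label{B}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $f_a$ be a minimizer in (\ref{bench}) for $\eta=\varepsilon/16$, and let $z_a=1/(w_an_a)$. In a batch that is not stopped, the estimate divided by $n_a$ is the average of $F'+F''$ over the tours. Here $F'$ and $F''$ belong to the functions $z_af_a1_A$ and $z_a(1-f_a)1_A$. Lemma~\ref{tour} and (\ref{work}) give
\[
\nu_a(A)-\eta\le\E F'\le\nu_a(A),\qquad \E F'^2\le8R,\qquad \E F''\le\eta .
\]
By Chebyshev's inequality, the average of $F'$ is more than $\varepsilon/2$ from its mean with probability at most $1/8$. By Markov's inequality, the average of $F''$ exceeds $\varepsilon/2$ with probability at most $1/8$. The mean total count is at most $8Kt'$, so the batch is stopped with probability at most $1/16$.

A batch thus has error at most $\varepsilon n_a$ with probability at least $11/16$. By Hoeffding's inequality, the median of $j$ batches fails with probability at most $e^{-2j(3/16)^2}\le e^{-j/15}$. A union bound over the $M$ sets finishes the proof.
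\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take disjoint sets $V_0,\dots,V_K$ of sizes $v_a=2^{-a}v_0$, and a set $W$ of size $v_0$. Here $v_0$ is a multiple of $2^K/\varepsilon$. Note that $|\Omega|\le3v_0$.

In \emph{system $0$} the bins are $\Omega_0=V_0\cup W$ and $\Omega_a=V_a$. We set $Q(x,y)=Q(y,x)=1/4v_a$ for $x\in V_a$ and $y\in V_{a+1}$. The remaining probability, at least $5/8$ in each row, is put on the diagonal.

In \emph{system $a$}, a subset $W_a\subset W$ of size $3\varepsilon v_a$ is moved into bin $a$. We add $Q(x,y)=Q(y,x)=p/|W_a|$ for $x\in V_a$ and $y\in W_a$, with $p=36\varepsilon^2/R$, and reduce the diagonal accordingly.

All these systems have $\bar R(0)\le R$. Indeed, the ideal conductances between $V_j$ and $V_{j+1}$ add up to at least $1/24$, and those between $V_a$ and $W_a$ to at least $p/2$. Write $\phi_j$ and $\phi_W$ for the averages of $\phi$ on $V_j$ and $W_a$. By Jensen's inequality,
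\[
D_*(\phi)\ge\frac1{24}\sum_j(\phi_{j+1}-\phi_j)^2+\frac p2(\phi_W-\phi_a)^2 .
\]
Moreover $|\nu_i(\phi)|\le\sum_j|\phi_{j+1}-\phi_j|+3\varepsilon|\phi_W-\phi_a|$ for every bin $i$. Hence $R_*(\nu_i)\le24K+18\varepsilon^2/p\le R$. In system $0$ the terms with $\phi_W$ are absent.

Suppose $m\le2^{K/2}/4$, and run the algorithm on system $0$. Let $m_a$ be the number of proposals that it makes from $V_a$. Some $a>K/2$ has $\E m_a\le2m/K$. Each of the following events has probability at least $3/4$:
\begin{itemize}
\item the output is correct;
\item $m_a\le8m/K$;
\item no draw falls into $W_a$.
\end{itemize}
So all three occur with probability at least $1/4$. Any such history has, in system $a$, at least $(1-2p)^{m_a}\ge e^{-32pm/K}$ times its probability in system $0$. In system $a$ its output is wrong, because $(1+3\varepsilon)(1-\varepsilon)>1+\varepsilon$. Therefore $\delta\ge\frac14e^{-32pm/K}$, which is the claim.
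\end{proof}

\section{Tunneling in the $2d$ Ising Model}\label{C}

Here $E=-\sum_e\sigma_e$, where $\sigma_e=\sigma_i\sigma_j$ for the link $e=ij$. Let $\pi_\beta$ be the Gibbs measure, and let $D_\beta$ be the form $D_w$ with $w(x)=\pi_\beta(x)$. Throughout, $0\le\beta\le\ln N$ and $\beta_+=\max(\beta-\beta_c,0)$. The letters $c,C$ denote positive absolute constants that may change from line to line.

We use the Fortuin--Kasteleyn (FK) model with $p=1-e^{-2\beta}$ and its standard properties~\cite{Gri}: the Edwards--Sokal coupling, the FKG inequality, comparison of boundary conditions, and duality. We also need three published results.

\begin{itemize}
\item[(F1)] (Ding, Song and Sun~\cite{DSS}.) Consider a finite Ising ferromagnet with any finite field $h^0$ and any field $h$ with values in $[0,\infty]$. For every site $o$,
\[
\langle\sigma_o\rangle_{h^0+h}-\langle\sigma_o\rangle_{h^0-h}\le\langle\sigma_o\rangle_h-\langle\sigma_o\rangle_{-h}.
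\]
\item[(F2)] (Duminil-Copin, Garban and Pete~\cite[Theorem~1.3]{DGP}.) Consider a rectangle with sides comparable to $n$, any boundary condition, and $|p-p_c|\le2/n$. Its FK crossing probabilities are bounded away from $0$ and $1$. By monotonicity, dual crossings have probability at least $c$ for all $p\le p_c+2/n$.
\item[(F3)] For $\beta<\beta_c$ on $\mathbb Z^2$, $\langle\sigma_0\sigma_x\rangle\le e^{-\kappa\|x\|_\infty}$ with $\kappa=-2\beta-\ln\tanh\beta$. This is the exact correlation length, combined with supermultiplicativity and the Messager--Miracle-Sol\'e inequality~\cite{corr}.
\end{itemize}

The first lemma follows the block recursion of Lubetzky and Sly~\cite{LuSl}. We use (F1) to handle the boundary spins. We write $\Var_i$ for the variance given all spins other than $\sigma_i$.

\begin{lemma}\label{box}
Let $\Lambda$ be a product of two factors, each a proper interval or the whole cycle $\mathbb Z_L$, with longest side $\ell$. Let $\mu$ be the Ising measure in $\Lambda$ with arbitrary boundary spins. Then
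\[
\Var_\mu\phi\le C\ell^Ce^{C\ell\beta_+}\sum_{i\in\Lambda}\mu(\Var_i\phi).
\]
\end{lemma}

\begin{proof}
For bounded $\ell$, compare with the uniform measure, at a cost $Ce^{C\beta}\le C'e^{C\beta_+}$.

Otherwise let the longest side be vertical. Take slabs $U$ and $V$ of $\lceil\ell/5\rceil$ rows each, at the two ends of the interval or at opposite positions on the cycle. The rest $S$ consists of one or two strips of height at least $\ell/5$. Let $Z(\xi,\zeta)$ be the partition function of $S$, given the spins $\xi$ on $U$ and $\zeta$ on $V$. Put
\[
\Delta(\xi,\zeta)=\ln\frac{Z(\xi,\zeta)\,Z(-,-)}{Z(\xi,-)\,Z(-,\zeta)},\qquad 4I=\Delta(+,+).
\]
The mixed derivatives of $\ln Z$ in the fields are covariances, which are nonnegative by FKG. So $0\le\Delta\le4I$.

The joint law of $(\sigma_U,\sigma_V)$ is proportional to $e^\Delta$ times a product measure. It is therefore at least $e^{-8I}$ times the product of its marginals. Hence functions of $\sigma_U$ and of $\sigma_V$ have correlation at most $1-e^{-8I}$. On functions of mean zero, the sum of the two conditional expectations then has norm at most $2-e^{-8I}$. This gives
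\begin{equation}\label{two}
\Var_\mu\phi\le e^{8I}\,[\,\mu(\Var(\phi|\sigma_U))+\mu(\Var(\phi|\sigma_V))\,].
\end{equation}

To bound $I$, contract $U$ and $V$ to two spins $s_1$ and $s_2$. The boundary spins of $\Lambda$ act on $S$ as a field. Summing over $S$ leaves a weight $\exp(Is_1s_2+h_1s_1+h_2s_2)$. Apply (F1) with $o=s_2$, with $h$ infinite at $s_1$ and zero elsewhere, and with $h^0$ equal to the boundary field on $S$ and to $-h_2$ at $s_2$. It gives $\tanh I\le\tanh I_0$, where $I_0$ is the value of $I$ without the boundary field.

Now $e^{-2I_0}$ is the FK probability, with $U\cup V$ wired, that no open path joins $U$ to $V$. Put $n=\lfloor\min(\ell/20,1/\beta_+)\rfloor$.

If $n\ge10$, we build a separating dual path along each strip. It is obtained from dual crossings of $O(\ell/n)$ overlapping rectangles of sizes $2n\times n$ and $n\times n$. Each crossing has probability at least $c$, by (F2) and comparison with wired boundary conditions; links missing from the graph count as closed. FKG then gives $e^{-2I_0}\ge c^{\,C\ell/n}$.

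If $n<10$, then $\beta_+>1/10$. Closing one row of links in each strip has probability at least $e^{-4\beta\ell}$.

In both cases $I\le C(1+\ell\beta_+)$. By (\ref{two}), the best constant for $\Lambda$ is at most $Ce^{C\ell\beta_+}$ times the larger of the best constants for $\Lambda\setminus U$ and $\Lambda\setminus V$. These sets have the same form as $\Lambda$. The longest side shrinks by a factor $4/5$ within two such steps, so iteration proves the lemma.
\end{proof}

\begin{lemma}\label{decay}
Let $e=ij$ be a link, and let $B_1,B_2,B_3$ be the boxes of radii $r,2r,3r$ around $i$, where $r\ge16$ and $6r+3\le L$. If $\chi$ depends only on the spins outside $B_3$ and $|\chi|\le1$, then
\[
|\Cov_\beta(\sigma_e,\chi)|\le N^Ce^{-cr|\beta-\beta_c|}.
\]
\end{lemma}

\begin{proof}
We may assume $\beta\ne\beta_c$. Call open paths \emph{rare} if $\beta<\beta_c$, and dual paths rare if $\beta>\beta_c$. Paths of the other kind are \emph{common}.

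Let $\beta<\beta_c$, and take a box of radius $m$ with any boundary condition. A rare path joins the centre to the boundary with probability at most $\langle\sigma_0\rangle^+$. By the Simon--Lieb inequality~\cite{Lieb} and (F3),
\[
\langle\sigma_0\rangle^+\le\sum_{\|y\|_\infty=m}\langle\sigma_0\sigma_y\rangle\le8m\,e^{-\kappa m},\qquad \kappa\ge2(\beta_c-\beta).
\]
For $\beta>\beta_c$, duality gives the same bound with $\kappa=2\beta+\ln\tanh\beta\ge2(\beta-\beta_c)$.

Consider the three annuli between $e$ and $\partial B_1$, between $B_1$ and $\partial B_2$, and between $B_2$ and $\partial B_3$. A rare crossing of one of them contains a rare path of radius $\lfloor r/4\rfloor$ that starts in its middle. So each annulus contains a common circuit around its hole, except with probability $\vartheta=CN^2e^{-cr|\beta-\beta_c|}$. This holds under any boundary condition.

Given the FK configuration $\omega$, the clusters receive independent fair signs. Let $X(\omega)$ be the indicator that $i$ and $j$ are connected within $B_1$. Let $Y(\omega)$ be the conditional mean of $\chi$ after all links in $B_2$ have been closed.

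Suppose the inner annulus has a common circuit. Then either $X=1$ and $\sigma_e=1$, or $i$ and $j$ lie in different clusters, one of which is contained in $B_1$. In the second case $\sigma_e$ is a fair sign independent of $\chi$.

Suppose the outer annulus has a common circuit. Then closing the links in $B_2$ does not change which sites outside $B_3$ are connected, so $\E(\chi|\omega)=Y$. It follows that $\Cov_\beta(\sigma_e,\chi)=\Cov(X,Y)+O(\vartheta)$.

Finally, condition on the links outside $B_2$, which determine $Y$. Couple the measure in $B_2$ monotonically to the wired one if $\beta<\beta_c$, and to the free one if $\beta>\beta_c$. In doing so, explore the rare cluster of $\partial B_2$ in this extremal sample, as in~\cite{Alex}. The two samples agree in $B_1$ unless that cluster crosses the middle annulus. So the conditional mean of $X$ is within $\vartheta$ of a constant, and $\Cov(X,Y)=O(\vartheta)$.
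\end{proof}

We now combine local relaxation with decay of correlations and integrate over $\beta$. This strategy is in the spirit of~\cite{GhSi,WPI,He}.

\begin{lemma}\label{weak}
If $\phi:\Omega\to[0,1]$ vanishes on $\Omega_0$ and $0<\alpha\le1/2$, then
\[
\pi_\beta(\phi)\le(N/\alpha)^C\max_{0\le\beta'\le\ln N}D_{\beta'}(\phi)^{1/2}+\alpha .
\]
\end{lemma}

\begin{proof}
Fix a link $e$ and put $r=16+\lceil C\ln(N/\alpha)/|\beta-\beta_c|\rceil$, with $r=\infty$ at $\beta_c$. Let $\Lambda=B_3$ if $6r+3\le L$, and let $\Lambda$ be the whole torus otherwise. In both cases its side $\ell$ satisfies $\ell\beta_+\le C\ln(N/\alpha)$. Conditioning on the spins outside $\Lambda$ gives
\[
|\Cov_\beta(\phi,\sigma_e)|\le\big[\pi_\beta(\Var(\phi|\sigma_{\Lambda^c}))\big]^{1/2}
+\big|\Cov_\beta\big(\pi_\beta(\phi|\sigma_{\Lambda^c}),\sigma_e\big)\big| .
\]
The last term is at most $\alpha$ by Lemma~\ref{decay}, and it is zero for the whole torus. The inequality $xy/(x+y)\le\min(x,y)$ gives $\sum_i\pi_\beta(\Var_i\phi)\le ND_\beta(\phi)$. By Lemma~\ref{box}, the first term is therefore at most $(N/\alpha)^CD_\beta(\phi)^{1/2}$.

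Replace $\alpha$ by $\alpha/(2N\ln N)$ and integrate $\frac{d}{d\beta}\pi_\beta(\phi)=\sum_e\Cov_\beta(\phi,\sigma_e)$ from $0$ to $\beta$. For the initial value use $\pi_0(\Omega_0)\ge1/3$, which gives $\pi_0(\phi)^2\le3\Var_{\pi_0}\phi\le3ND_0(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Clearly $\pi_\beta(x)\le1/n(E(x))$. On a bin $a\ge1$ we have $\pi_\beta(x)\le e^{8\beta}/n_a$, and on $\Omega_0$ we have $\pi_\beta(x)\le2^{-N}$. Hence $D_\beta$ is at most the form of the unbinned weights, and
\begin{equation}\label{dom}
D_\beta\le N^8D_* .
\end{equation}

(i) The set of disagreeing links determines a configuration up to sign. At $\beta=\ln N$ the groundstates therefore have probability at least $(1+N^{-2})^{-2N}\ge1/2$. Let $h:\Omega\to[0,1]$ be $0$ on $\Omega_0$ and $1$ on the groundstates. Lemma~\ref{weak} with $\alpha=1/4$ gives
\begin{equation}\label{cut}
\max_{\beta'}D_{\beta'}(h)\ge N^{-C}.
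\end{equation}
So the capacity is at least $N^{-C}$ for both choices of weights. Their total masses are $O(N)$, and (\ref{tau}) gives the claim.

(ii) Apply (\ref{cut}) to the indicator $h$ of the bins $\ge a$, for which $D_{\beta'}(h)\le\pi_{\beta'}(\Omega_a)$. We obtain a $\beta_a$ with $\pi_{\beta_a}(\Omega_a)\ge N^{-C}$, and hence $\nu_a\le N^C\pi_{\beta_a}$. Use Lemma~\ref{weak} at $\beta_a$ with $\alpha=\eta N^{-C}/2$, together with (\ref{dom}). For every $\psi:\Omega\to[0,1]$ vanishing on $\Omega_0$, this gives
\begin{equation}\label{mic}
\nu_a(\psi)\le\Pi\,D_*(\psi)^{1/2}+\eta/2,\qquad \Pi=(N/\eta)^C .
\end{equation}

Put $2\lambda=\eta^2/4\Pi^2$. Let $f:\Omega_a\to[0,1]$ minimize $\lambda R_*(f\nu_a)+\nu_a(1-f)$. Let $\phi=Gf\ge0$, with $G$ as in Lemma~\ref{tour} for the ideal weights, so that $R_*(f\nu_a)=\nu_a(f\phi)=D_*(\phi)$.

The derivative of the objective in $f(x)$ is $\nu_a(x)(2\lambda\phi(x)-1)$. Thus $2\lambda\phi\le1$ where $f>0$, and $2\lambda\phi\ge1$ where $f<1$. The first fact gives $R_*(f\nu_a)\le1/2\lambda=4\Pi^2/\eta^2$. For $\psi=\min(1,2\lambda\phi)$ we then have $D_*(\psi)\le2\lambda$. The second fact and (\ref{mic}) give
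\[
\nu_a(1-f)\le\nu_a(\psi)\le\Pi\sqrt{2\lambda}+\eta/2=\eta .
\]
Therefore $\bar R(\eta)\le4\Pi^2/\eta^2$.

(iii) Apply Theorems~\ref{t1} and~\ref{t2} with accuracy $\varepsilon/(20N^8)$, failure probability $\delta/3$, and $R$ taken from (ii). For $\beta\le\ln N$, (\ref{canon}) holds with $\varepsilon_\beta\le\varepsilon/4$. For larger $\beta$, multiply both sides by $e^{\beta E_{\min}}$. The left side then decreases in $\beta$, while $e^{\beta E_{\min}}Z(\beta)$ stays between $2$ and $4$. So (\ref{canon}) holds for all $\beta\ge0$ with $\varepsilon/2$ in place of $\varepsilon_\beta$, which proves the claim.
\end{proof}

\end{document}
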